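\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\re}{Re}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\langle x\rangle}

\title[Nodal sets and Ricci curvature]{The optimal lower bound for nodal sets under a Ricci curvature bound}
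\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a compact $\RCD(N-1,N)$ space, that is, a metric measure space with Ricci curvature at least $N-1$ and dimension at most $N$ in the synthetic Riemannian sense. The basic examples are closed $N$-manifolds with $\Ric\geq N-1$ and their measured Gromov-Hausdorff limits. We study nonzero solutions of
\begin{equation}
\Delta u=-\lambda\,u
\end{equation}
on $X$. The size of the nodal set is measured by the perimeter $\Per(\{u>0\})$. On a smooth $n$-manifold with normalized volume, this is $\cH^{n-1}(\{u=0\})$ divided by the total volume.

How small can a nodal set be when only the Ricci curvature is controlled? Our main result determines the exponent in all large dimensions:

\begin{Thm}\label{t:main}
For every real $N>150$, there is a compact $\RCD(N-1,N)$ space $X$ carrying eigenfunctions $u_i$ with eigenvalues $\lambda_i\to\infty$ and
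\begin{equation}\label{e:main}
\Per(\{u_i>0\})=\lambda_i^{\frac{1-N}{2}+o(1)}\,.
\end{equation}
The space is homeomorphic to a sphere. Away from one point it is given by a continuous Riemannian metric and a continuous weight, and the nodal sets are $C^1$ hypersurfaces that miss this point. If $N\geq152$ is an integer, then $X$ is a limit of smooth closed $N$-manifolds with $\Ric\geq N-1$.
\end{Thm}

No smaller exponent can occur, by \eqref{e:CF} below. The same exponent is reached on smooth manifolds if the manifold is allowed to vary:

\begin{Thm}\label{t:smooth}
Given $n\geq152$ and $\eta>0$, there are closed $n$-manifolds $M$ with $\Ric\geq n-1$ and eigenfunctions with arbitrarily large $\lambda$ so that
\begin{equation}
\cH^{n-1}(\{u=0\})\leq\lambda^{\frac{1-n}{2}+\eta}\,\Vol(M)\,.
\end{equation}
\end{Thm}

On a fixed smooth manifold, Yau, \cite{Y}, predicted the lower bound $c\sqrt\lambda$, and Donnelly and Fefferman, \cite{DF}, established it for analytic metrics. For smooth metrics, Colding and Minicozzi, \cite{CM}, obtained $c\,\lambda^{\frac{3-n}{4}}$ (see also \cite{SZ}), and Logunov, \cite{L}, proved Yau's bound. Remark 3 of \cite{CM} notes that the Sobolev inequality, used in place of Sogge's $L^p$ estimates, yields only $c\,\lambda^{\frac{1-n}{2}}$. Our theorems show that this last exponent is all that Ricci curvature gives.

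For compact $\RCD(K,N)$ spaces, Cavalletti and Farinelli, \cite[Theorem 1.4]{CF}, proved that every eigenfunction with large $\lambda$ satisfies
\begin{equation}\label{e:CF}
\Per(\{u>0\})\geq c\,(\log\lambda)^{-\frac12}\,\lambda^{\frac{1-N}{2}}\,.
\end{equation}
They suggested in \cite[Section 1.2]{CF} that the exponent $\frac{3-N}{4}$ should extend to these spaces. Theorem \ref{t:main} shows that it does not, and that Yau's lower bound fails on a single Ricci limit space. Yau's conjectured upper bound was recently disproved for smooth metrics in \cite{O}.

Each of our eigenfunctions is a positive function plus an oscillating one. The oscillating part is confined to a small ball and a very thin tree. The positive part solves the equation except at small sinks on the leaves of the tree, as in the crushed ice problem, \cite{RT}. At the sinks the oscillating part is so much larger that a negligible change of the metric removes the error. The main point is that point-like defects in the metric suffice to confine the oscillation, and that in high dimensions they cost almost no Ricci curvature.

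Several tools come from earlier work. Time changes were used to improve Ricci bounds in \cite{HS} and \cite{CMT}; Green's functions play a related role in \cite{HNW}. Oscillating coefficients that force fast decay go back to Pli\'s, \cite{P}, and Miller, \cite{M}. The wave packets are those of H\"ormander, \cite{H}. To my knowledge, the scheme of summing random packets under an envelope and then correcting the coefficients is the one behind \cite{O}; we prove the version that we need.

Finally, the examples are collapsed and the threshold $150$ is not optimized. We make no claim about non-collapsed spaces or small $N$.

\section{Adding one eigenfunction at a time}

Fix an integer $d\geq150$ with $d<N\leq d+2$, taking $d=N-2$ if $N\geq152$ is an integer. A weighted manifold $(M^d,g,f)$ has measure $\mu=\e^{-f}\Vol_g$, Laplacian $L=\dv\nabla$, where $\dv$ is the $\mu$-divergence, and curvature
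\begin{equation}
\Ric_N=\Ric+\Hess f-\frac{df\otimes df}{N-d}\,.
\end{equation}
We write $\Area$ for the measure $\e^{-f}\cH^{d-1}$. We will modify weighted manifolds in two ways.

The {\emph{time change}} by a function $v$ has metric $\e^{2v}g$ and measure $\e^{2v}\mu$. It replaces $f$ by $f+(d-2)v$, $L$ by $\e^{-2v}L$, and $\Area$ by $\e^v\Area$. Set $C_N=\frac{(d-2)(N-2)}{N-d}$. By the conformal change formulas, the new curvature is
\begin{multline}\label{e:time}
\Ric_N-(Lv)\,g-C_N\,dv\otimes dv-\tfrac{N-2}{N-d}\,(df\otimes dv+dv\otimes df)\\
\geq\Ric_N-\left(Lv+C_N|\nabla v|^2+C_N|\nabla f|\,|\nabla v|\right)g\,.
\end{multline}
The {\emph{correction}} by small functions $b_1,b_2$ has metric $\frac{1+b_2}{1+b_1}\,g$ and measure $(1+b_2)\mu$. Its eigenvalue equation is
\begin{equation}\label{e:corr}
\dv\left((1+b_1)\nabla u\right)+\lambda\,(1+b_2)\,u=0\,.
\end{equation}

Both theorems will follow from the next proposition.

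\begin{Pro}\label{p:one}
Let $(M^d,g,f)$ be smooth, closed and connected with $\Ric_N>N-1$. Let $p\in M$ and $\eta>0$. There is a sequence of smooth $(g_\omega,f_\omega)$ with $\Ric_N>N-1$, having eigenfunctions $u_\omega$ with eigenvalues $\lambda_\omega\to\infty$, so that:
\begin{enumerate}
\item Zero is a regular value of $u_\omega$, $u_\omega(p)\neq0$, and $\Area(\{u_\omega=0\})<\lambda_\omega^{\frac{1-N}{2}+\eta}$.
\item $g_\omega\geq(1-o(1))\,g$, the distance functions converge uniformly to that of $g$, and $(g_\omega,f_\omega)\to(g,f)$ locally uniformly on $M\setminus\{p\}$.
\item The density $\rho_\omega=d\mu_\omega/d\mu$ tends to $1$ in $L^{2d}$, and $\rho_\omega\,g_\omega^{-1}\to g^{-1}$ in some H\"older norm.
\end{enumerate}
\end{Pro}

To iterate this, we need simple eigenvalues.

\begin{Lem}\label{l:simple}
If $Lu=-\lambda u$ with $\lambda>0$, then there are corrections, arbitrarily small in $C^\infty$, for which $u$ spans the $\lambda$-eigenspace.
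\end{Lem}

\begin{proof}
Take a nonzero smooth $b\geq0$ supported in $\{u\neq0\}$ and set $b'=-\dv(b\nabla u)/(\lambda u)$. Then $u$ solves \eqref{e:corr} with $b_1=tb$ and $b_2=tb'$. Suppose that, for a sequence $t\to0$, there is another normalized solution $\phi_t$ orthogonal to $u$. A subsequence converges smoothly to a $\lambda$-eigenfunction $\phi\perp u$ of $L$. Test the equation for $\phi_t$ against $\phi$, divide by $t$, and pass to the limit. This gives
\begin{equation}
0=\int\left(b\,|\nabla\phi|^2-\lambda\,b'\phi^2\right)d\mu=\int b\,u^2\,|\nabla(\phi/u)|^2\,d\mu\,.
\end{equation}
Hence $\phi$ is a multiple of $u$ on an open set, and so everywhere by unique continuation. This is a contradiction.
\end{proof}

Assuming the proposition, we can prove the theorems.

\begin{proof}
(of Theorems \ref{t:main} and \ref{t:smooth}). By (3) and the min-max principle, each eigenvalue of $(g_\omega,f_\omega)$ converges to the corresponding one of $(g,f)$. The $L^\infty$ and $C^{1,\alpha}$ estimates for divergence form equations, \cite[Chapter 8]{GT}, show that the normalized eigenfunction of a simple eigenvalue converges in $C^1$. Together with (2), this shows that if such an eigenfunction satisfies (1), then it continues to do so for large $\omega$.

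Start from a small round $S^d$ with $f=0$, and fix $p$. At the $k$-th step, apply Proposition \ref{p:one} with $\eta=1/k$ and $\lambda_\omega>k$, and then Lemma \ref{l:simple}. We can arrange that $g_k\geq(1-2^{-k})g_{k-1}$, and that the following change as little as we like: the distance function, the measure in total variation, the pair $(g,f)$ outside the original ball $B_{1/k}(p)$, and the earlier eigenvalues and eigenfunctions, the latter in $C^1$. Choose these changes summable and so small that (1) survives in the limit for each eigenfunction.

The limit $X$ is homeomorphic to $S^d$ and is given by a continuous pair $(g,f)$ away from $p$. Each stage is an $\RCD(N-1,N)$ space, \cite{EKS}. This condition and the eigenvalue equation are both preserved under measured Gromov-Hausdorff convergence, \cite{GMS}. The limiting nodal sets are compact $C^1$ hypersurfaces missing $p$, so their $\Area$ is the perimeter. This gives the upper bound in \eqref{e:main}, and \eqref{e:CF} gives the lower bound.

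Now let $N=d+2$ and let $(M,g,f)$ be smooth with $\Ric_N>N-1$. Give $M\times S^2$ the metric $g+t^2\e^{-f}g_{S^2}$. Its Ricci tensor has horizontal part $\Ric_N$ and no mixed part, while its vertical eigenvalues tend to infinity as $t\to0$. So $\Ric>N-1$ for small $t$, and these manifolds converge to $(M,g,f)$. This proves the last claim of Theorem \ref{t:main}. Eigenfunctions of $L$ lift to eigenfunctions with the same eigenvalue, whose nodal measure divided by the volume is $\Area(\{u=0\})/\mu(M)$. Thus Proposition \ref{p:one} also gives Theorem \ref{t:smooth}.
\end{proof}

The rest of the paper proves Proposition \ref{p:one}.

\section{Trapping a wave along a circle}

Fix $K>N-1$ with $\Ric_N\geq K$. Choose $2<\alpha<d-2$ and $0<\beta<1/C_N$ so that
\begin{equation}\label{e:ab}
\frac{1-d+\alpha\beta}{2-2\alpha\beta}<\frac{1-N}{2}+\frac\eta2\,.
\end{equation}
This is possible because the left side equals $\frac{1-N}{2}$ when $\alpha\beta=\frac{d-2}{C_N}=\frac{N-d}{N-2}$. Note that $\alpha\beta<\frac1{50}$. Set $\sigma=2\beta(\alpha-1)\in(0,1)$.

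Let $P\geq3$ be a constant, to be fixed at the end. Let $\omega$ be a large integer and $\Lambda=\omega^P$. Constants $c,C$ may depend on all the fixed data, including $P$, but not on $\omega$; the symbol $o(\cdot)$ refers to $\omega\to\infty$. Let $0\leq\chi\leq1$ be a smooth radial cutoff, equal to one for $|y|\leq\frac12$ and supported in $|y|<1$.

We will use the following consequence of the Harnack and Schauder estimates. Suppose $\phi>0$ solves a uniformly elliptic linear equation on a ball of radius $t$, and that the coefficients are bounded in every $C^k$ after dilating to the unit ball. Then, at the center,
\begin{equation}\label{e:grad}
|\nabla^i\phi|\leq C_i\,t^{-i}\,\phi\,.
\end{equation}

Multiply the metric by $\Lambda^2$ and let $z=(z',z'')\in\RR^2\times\RR^{d-2}$ be normal coordinates at $p$. Use a cutoff in $|z|<4$ to make the metric Euclidean and $f$ constant on $|z|\leq3$. This is a change of size $O(\Lambda^{-1})$ in every $C^k$. Call the result $(g_0,f)$, with Laplacian $L_0$. Then
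\begin{equation}\label{e:ric0}
\Ric_N(g_0,f)\geq K\Lambda^{-2}-C\Lambda^{-1}\mathbf 1_{\{|z|<4\}}\,.
\end{equation}
Distances refer to $g_0$ unless stated otherwise. Set
\[
\xx=1+\dist(x,p)\,,\qquad\gamma=\{|z'|=1,\ z''=0\}\,,\qquad s=\dist(\cdot,\gamma)\,.
\]
For a small constant $c_0$, define $v_0=\beta\log W$, where
\begin{equation}
W=1+\left(\frac\Lambda\omega\right)^{\alpha}\chi\left(\frac{z}{c_0\Lambda}\right)S_\alpha\,,\qquad S_\alpha(z)=\int_\gamma\left(|z-q|^2+\omega^{-2}\right)^{-\frac\alpha2}dq\,.
\end{equation}
The function $S_\alpha$ is comparable to $(s+\omega^{-1})^{1-\alpha}$ for $s\leq1$ and to $\xx^{-\alpha}$ for $s\geq1$. In particular,
\begin{equation}\label{e:v0}
1\leq\e^{v_0}\leq C\,(\Lambda/\xx)^{\alpha\beta}\,.
\end{equation}

The time change by $v_0$ gains curvature:

\begin{Lem}\label{l:gain}
If $c_0$ is small, then
\begin{multline}
-L_0v_0-\beta^{-1}|\nabla v_0|^2-C_N|\nabla f|\,|\nabla v_0|\\
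\geq K\Lambda^{-2}(\e^{2v_0}-1)+c\,\xx^{-4}-o(\Lambda^{-2})\,.
\end{multline}
\end{Lem}

\begin{proof}
The left side equals $\beta\,(-L_0W-C_N|\nabla f||\nabla W|)/W$. In the Euclidean metric, $-\Delta S_\alpha\geq\alpha(d-2-\alpha)\,S_{\alpha+2}$ and
\[
|\nabla^2S_\alpha|+\xx^{-1}|\nabla S_\alpha|+\xx^{-2}S_\alpha\leq C\,S_{\alpha+2}\,.
\]
On $|z|\leq c_0\Lambda/2$, the leading coefficients of $L_0-\Delta$ are $O(c_0^2)$, while its first order coefficients and $\nabla f$ are $O(\Lambda^{-1})$. So the left side is at least $c\,\xx^{-2}(W-1)/W$ there, with $c$ independent of the small $c_0$. On the same set, \eqref{e:v0} gives
\[
\Lambda^{-2}(\e^{2v_0}-1)\leq\Lambda^{-2}\,\e^{2v_0}\,\frac{W-1}{W}\leq C\,c_0\,\xx^{-2}\,\frac{W-1}{W}\,,
\]
which uses at most half of the gain. The other half is at least $c\,\xx^{-4}$ if $\xx\leq\Lambda/\omega$. For larger $\xx$, we have $\xx^{-4}=o(\Lambda^{-2})$. Finally, outside $|z|\leq c_0\Lambda/2$, every term is $o(\Lambda^{-2})$.
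\end{proof}

\begin{Rem}
As $\alpha\beta$ approaches $\frac{N-d}{N-2}$, this time change gives balls around $p$ the volume growth of an $N$-dimensional cone over a long range of scales. This is why the final exponent involves $N$ rather than $d$.
\end{Rem}

Let $\theta$ be the argument of $z'$. Let $\lambda$ be the lowest Dirichlet eigenvalue of
\begin{equation}\label{e:w}
-\Delta w+\omega^2|z'|^{-2}\,w=\lambda\,\e^{2v_0}\,w\quad\text{on }\{s<\tfrac12\}\,,
\end{equation}
and let $w>0$ be the eigenfunction with maximum one. It is independent of $\theta$, so $w\,\e^{i\omega\theta}$ is annihilated by $L_0+\lambda\,\e^{2v_0}$.

\begin{Lem}\label{l:ring}
The eigenvalue $\lambda$ is comparable to $\Lambda^{-2\alpha\beta}\omega^{2+2\beta}$, and
\begin{equation}\label{e:pot}
\lambda\,\e^{2v_0}\leq C\,\omega^2\,(1+\omega\min\{s,1\})^{-\sigma}\quad\text{on }M\,.
\end{equation}
For $s\leq\frac13$, we have $|\nabla^iw|\leq C_i\,\omega^iw$ and $c\,\e^{-C\omega s}\leq w\leq C\,\e^{-\omega s/2}$.
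\end{Lem}

\begin{proof}
For $s\leq1$, $\e^{2v_0}$ is comparable to $\Lambda^{2\alpha\beta}\omega^{-2\beta}(1+\omega s)^{-\sigma}$. The potential term in \eqref{e:w} gives the lower bound for $\lambda$, and the test function $\chi(\omega s)$ gives the upper bound. This implies \eqref{e:pot}. Now \eqref{e:grad} applies with $t=1/\omega$.

By \eqref{e:pot}, $\Delta w\geq\frac{\omega^2}{4}\,w$ for $s\geq C/\omega$. So the maximum of $w$ is attained in $s\leq C/\omega$, and the gradient bound gives the lower bound for $w$. Since $\Delta s\geq0$, the function $\e^{-\omega s/2}$ is a supersolution for $s\geq C/\omega$. This gives the upper bound.
\end{proof}

Set $u_\gamma=\chi(4s)\,w\,\e^{i\omega\theta}$. Fix a constant $s_0\in(0,\frac18)$ so that $w\geq\e^{-\omega/200}$ for $s\leq s_0$.

\section{Finding a good envelope}

We next construct a thin open set $\Omega$ and a function $\Psi$ on it. The oscillating part of the eigenfunction will have size about $\e^\Psi$.

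\subsection{The tree}

Let $A_j=\{2^j\leq\xx<2^{j+1}\}$, for $0\leq j\leq J$, be the nonempty dyadic shells. Set
\begin{equation}
k_j=(2^j\omega)^{10d}\,,\qquad a_j=k_j^{\frac5{d-2}}\,,\qquad t_j=k_j^{-\frac72}\,,\qquad R_j=t_j/a_j\,.
\end{equation}
These all lie between $\omega^{-C}$ and $\omega^C$, they change by bounded factors from $j$ to $j+1$, and
\begin{equation}\label{e:cap}
R_j^{d-2}\,t_j^{-d}=k_j^2\,.
\end{equation}

For each $t=t_j,2t_j,4t_j,\dots$ below $2^{j+2}$, choose a maximal $t$-separated subset of $A_j$. It has at most $C(2^j/t)^d$ points. For the next value of $t$, take the set $\{p\}$. Join each point at level $t$ to a nearest point at level $2t$ by a minimizing geodesic, which has length at most $2t$. Cover the $\frac{t}{2a_j}$-neighborhood of this geodesic by at most $Ca_j$ open balls of radius $t/a_j$ centered on it. Let $\cB_j$ be the family of all these balls; they lie in $\xx\leq C2^j$. The balls of radius $R_j/4$ around the points at level $t_j$ are the {\emph{sinks}} of $A_j$. Summing over the levels gives
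\begin{equation}\label{e:balls}
\sum_{B\in\cB_j}\left(\rad(B)^{d-1}+R_j^{-1}\rad(B)^d\right)\leq C\,2^{jd}\,k_j^{-\frac32}\log k_j\,.
\end{equation}

Let $\Omega$ be the union of $\{|z|<3\}$ and the balls in all the $\cB_j$. It is connected. Set $\ell=\dist(\cdot,M\setminus\Omega)$. Using a regularized distance, \cite[Chapter VI]{S}, choose a smooth function $m$ on $\Omega$ with
\begin{equation}\label{e:m}
c\,\omega\,\ell^{-\frac54}\leq m\leq C\,\omega\,\ell^{-\frac54}\,,\qquad|\nabla^im|\leq C_i\,m\,\ell^{-i}\,,
\end{equation}
and $m=\frac{\omega}{100}(1-s)$ for $\frac{s_0}{2}\leq s\leq\frac12$. For $s\leq\frac{s_0}{2}$, take $m$ to be a function of $s$ that is at most $\frac\omega{100}$. This will be the local frequency. The metric $m^2g_0$ is complete on $\Omega$. Let $F$ be $\frac{\omega}{100}$ plus the distance to $\gamma$ in this metric. For $s\leq\frac12$, $F$ is a function of $s$ with $F'=m$.

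\begin{Lem}\label{l:tree}
We have $\ell\leq C\xx^{-20}$ and $F\geq c\,\omega\,\ell^{-\frac14}$ on $\Omega$. Moreover, $F\leq C\omega$ for $|z|\leq2$, and $F\leq k_j^{0.95}$ on the sinks of $A_j$.
\end{Lem}

\begin{proof}
By \eqref{e:balls}, the balls of $\cB_j$ have total volume at most $2^{jd}k_j^{-4}\leq(2^j\omega)^{-39d}$. If $\xx\geq5$, then the ball of radius $\min\{\ell(x),1\}$ about $x$ is covered by the families with $2^j\geq c\xx$. Comparing volumes gives the first claim there, and it follows elsewhere since $\ell$ is Lipschitz. The second claim follows from $|\nabla(\omega\,\ell^{-1/4})|\leq Cm$ and $F\geq\frac\omega{100}$. The third is clear.

To reach a sink from $p$, follow one geodesic from each level. At level $t$ we have $\ell\geq t/(2a_j)$, and on the sink $\ell\geq R_j/4$. Hence, on the sink,
\[
F\leq C\omega+C\omega\sum_t t\,(t/a_j)^{-\frac54}\leq C\,\omega\,a_j^{\frac54}\,k_j^{\frac78}\leq k_j^{0.95}\,.\qedhere
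\]
\end{proof}

We will also use that $F$, being a distance function, is semiconcave. If $s(x)\geq\frac13$, then \eqref{e:m} implies that $F$ is, on $B_{c\ell(x)}(x)$, an infimum of smooth functions with gradient of length $m$ and Hessian at most $Cm/\ell$. Namely, take $F(q)$ plus the $m^2g_0$-distance to $q$, for $q\in\partial B_{2c\ell(x)}(x)$. Thus $F-C\,\frac{m(x)}{\ell(x)}|y|^2$ is concave in normal coordinates $y$ on this ball, and $F$ has a supergradient of length $m$ at each of its points.

\subsection{The defects}

The function $-F$ lacks the convexity needed to be an envelope of solutions. We will alter both it and the metric. Define
\begin{equation}\label{e:scales}
\delta=\omega^{-\frac{\sigma}{100}}\,,\quad\tau=\delta^2\ell^{\frac1{64}}\,,\quad\eps=\ell\,\tau^3\,,\quad r=\ell\,\tau^4\,,\quad\kappa=\delta^2\tau^3\,.
\end{equation}
The defects will have radius $r$ and spacing $\eps$. Let
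\[
\cU=\{x\in\Omega\,:\,\ell\geq k_J^{-8},\ s\geq s_0\}\,.
\]
On $\cU$, the function $m$ and the quantities \eqref{e:scales} lie between $\omega^{-C}$ and $\omega^C$.

Choose a maximal disjoint family of balls $B_{\eps(x_\nu)}(x_\nu)$ with centers in $\cU\cap\{s\geq\frac25\}$. The tripled balls cover this set. Write $m_\nu,r_\nu,\dots$ for the values at $x_\nu$. These functions vary by factors $1+o(1)$ on $B_{10\eps_\nu}(x_\nu)$.

\begin{Lem}\label{l:center}
There is $q_\nu\in B_{\eps_\nu/4}(x_\nu)$ so that, in normal coordinates at $x_\nu$, all supergradients of $F$ at points within $2r_\nu$ of $q_\nu$ agree up to $o(m_\nu)$.
\end{Lem}

\begin{proof}
Drop the index. It suffices to treat the concave, $Cm$-Lipschitz function $\tilde F=F-C\frac m\ell|y|^2$. With $t=4\sqrt d\,r$, set
\[
D(q)=\sum_{i=1}^d\left(2\tilde F(q)-\tilde F(q+te_i)-\tilde F(q-te_i)\right).
\]
Average $D$ against $\chi(4q/\eps)$ and move one difference onto the cutoff. This gives a point $q$ with $D(q)\leq Cm\,t^2/\eps=o(mr)$. The gap between $\tilde F$ and a supporting affine function at $q$ is convex and nonnegative, and it is at most $D(q)$ at the points $q\pm te_i$. It is therefore $o(mr)$ on their convex hull, which contains the ball of radius $4r$. So its subgradients on the ball of radius $2r$ are $o(m)$.
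\end{proof}

Translate and rotate these coordinates to get coordinates $y$, centered at $q_\nu$, in which the supergradients in Lemma \ref{l:center} are $-m_\nu(e_1+o(1))$. Let
\[
H(t)=\cos t\,(dy_2^2-dy_3^2)+2\sin t\,dy_2\,dy_3\,.
\]
Its derivative $H'(t)$ has eigenvalues $1$, $-1$ and $0$. Fix a smooth, positive, radially decreasing function $U$ on $\RR^d$ with $U=|y|^{-4}+|y|^{-1}$ for $|y|\geq\frac12$. For large constants $C_1$ and $C_2$, chosen in that order, define
\begin{align}
T_\nu&=\delta\,C_1^{-1}\,\chi(y/r_\nu)\,H(C_1^2\,y_1/r_\nu)\,,\notag\\
v_\nu&=C_2\,\delta\,\chi(4y/\eps_\nu)\,\left(1+|y|^2/r_\nu^2\right)^{-\frac{d-3}2}\,,\\
\phi_\nu&=\delta\,m_\nu\,r_\nu\,\left(U(y/r_\nu)-U(5\eps_\nu e_1/r_\nu)\right)\,.\notag
\end{align}
The function $\phi_\nu$ is positive exactly on $|y|<5\eps_\nu$, and we extend $\phi_\nu^+$ by zero. Set
\begin{equation}
\hat g=g_0+\sum_\nu T_\nu\,,\quad v=v_0+\sum_\nu v_\nu\,,\quad\rho=\e^{2v}\,,\quad\Psi=-F+\max_\nu\phi_\nu^+\,.
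\end{equation}
Let $\cL$ be the Laplacian of $(\hat g,f)$. After the time change by $v$, the eigenvalue equation is $(\cL+\lambda\rho)u=0$.

The $T_\nu$, $v_\nu$ and $\phi_\nu^+$ all vanish for $s\leq\frac13$. Near $x\in\cU$, the metric $\hat g$ has bounded geometry at scale $r(x)$, and $|\nabla^i\rho|\leq C_i\,r^{-i}\rho$. Since $\delta mr=o(\omega\ell^{-1/4})$, Lemma \ref{l:tree} gives
\begin{equation}\label{e:Psi}
-F\leq\Psi\leq-c\,\omega\,\ell^{-\frac14}\,,\qquad|\nabla\Psi|\leq Cm\,.
\end{equation}
We put $\e^\Psi=0$ outside $\Omega$.

The defects supply the missing convexity:

\begin{Lem}\label{l:convex}
For each $x\in\cU$, there is a smooth $\psi\leq\Psi$ on $B_{cr(x)}(x)$ with $\psi(x)=\Psi(x)$, $|\nabla\psi|(x)=(1+o(1))\,m$, and $|\nabla^i\psi|\leq Cm\,r^{1-i}$ for $1\leq i\leq3$. Moreover, there is a two-plane $\Pi\subset T_xM$ containing $\nabla\psi$ so that, for the metric $\hat g$,
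\begin{equation}\label{e:trace}
\tr_\Pi\Hess\psi\geq c\,\kappa\,m/r\,.
\end{equation}
\end{Lem}

\begin{proof}
Suppose first that all $\phi_\nu^+(x)$ vanish. Then $s<\frac25$, and $\hat g$ is Euclidean near $x$. Take $\psi=-F$ and let $\Pi$ be spanned by $\nabla s$ and $\partial_\theta$. Since $\Hess s\leq1$ in the unit direction of $\partial_\theta$, the trace is at least $\omega s/100$. This gives \eqref{e:trace}, because $\kappa/r$ is bounded here.

Otherwise, let $\nu$ give the maximum at $x$, let $y_x$ be the coordinates of $x$, and let $\zeta$ be a supergradient of $F$ at $x$ of length $m$. Take
\[
\psi=-F(x)-\zeta\cdot(y-y_x)-C\,\frac m\ell\,|y-y_x|^2+\phi_\nu\,.
\]
As $|\nabla\phi_\nu|\leq C\delta m$, only \eqref{e:trace} needs proof. On the support of any $T_{\nu'}$, we have $\phi_{\nu'}\geq c\,\delta mr$, while the other $\phi$'s are at most $C\tau\delta mr$. So $x$ lies in the support of no defect other than $T_\nu$. Set $t=|y_x|/r_\nu$ and measure Hessians in units of $\delta m_\nu/r_\nu$. The quadratic term and the Christoffel symbols of $g_0$ contribute $O(\tau^4/\delta)=o(\tau^3)$.

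If $t\geq1$, choose $\Pi$ to contain $\nabla\psi$ and the radial direction. The trace of $\Hess U$ on $\Pi$ is $U''+U'/t\geq t^{-3}\geq c\,\tau^3$. This proves \eqref{e:trace}.

If $t<1$, then $\nabla\psi=m_\nu(e_1+o(1))$ by Lemma \ref{l:center}. Since $T_\nu$ has no $dy_1$ component, its Christoffel symbols add $\frac12m_\nu\,\partial_1T_\nu$ to the Hessian, to leading order. In our units,
\[
\Hess\psi=\Hess U+\tfrac12\,C_1\,\chi\,H'+O(1/C_1)+o(1)\,.
\]
Let $\Pi_+$ be spanned by $\nabla\psi$ and the positive eigenvector of $H'$. If $t\leq\frac12$, then the trace on $\Pi_+$ is at least one for large $C_1$. If $\frac12<t<1$, add the traces on $\Pi_+$ and on the radial plane used above. The contributions of $H'$ add up to at least $-o(1)$. Those of $\Hess U$ add up to at least
\[
2U'/t+(U''+U'/t)=8t^{-6}-t^{-3}\geq7\,.
\]
So one of the two traces is at least one.
\end{proof}

The next lemma shows that the curvature bound survives. It is where we use the full strength of $d\geq150$.

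\begin{Lem}\label{l:curv}
The time change of $(\hat g,f)$ by $v$ has $\Ric_N\geq(K-o(1))\,\Lambda^{-2}\,\e^{2v}\hat g$.
\end{Lem}

\begin{proof}
The $v_\nu$ have disjoint supports. Since $C_N<1/\beta$, on each of them
\[
C_N|\nabla v|^2\leq\beta^{-1}|\nabla v_0|^2+C|\nabla v_\nu|^2\,.
\]
Thus the gain in \eqref{e:time} is at least the expression in Lemma \ref{l:gain}, computed for $\hat g$, plus
\begin{equation}\label{e:gainnu}
-\cL v_\nu-C|\nabla v_\nu|^2-C_N|\nabla f|\,|\nabla v_\nu|\,.
\end{equation}
Replacing $g_0$ by $\hat g$ in \eqref{e:ric0} and Lemma \ref{l:gain} costs at most $C\delta r_\nu^{-2}$, with $C$ independent of $C_2$, and only on $|y|<r_\nu$.

Set $Z=1+|y|^2/r_\nu^2$. On $|y|\leq\eps_\nu/8$, the Euclidean Laplacian satisfies
\[
-\Delta v_\nu\geq(d-3)\,C_2\,\delta\,r_\nu^{-2}\,Z^{-\frac{d-1}2}\,.
\]
The remaining terms of \eqref{e:gainnu} are $o(1)$ times the right side. So \eqref{e:gainnu} is positive there, and for large $C_2$ it covers the cost on $|y|<r_\nu$. On the rest of the support of $v_\nu$, the absolute value of \eqref{e:gainnu} is at most
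\[
C\,\delta\,\tau^{d-3}\,\eps^{-2}=C\,\delta\,\tau^{d-9}\,\ell^{-2}\leq C\,\delta\,\ell^{\frac15}=o(\xx^{-4})\,.
\]
Here we used $\frac{d-9}{64}-2>\frac15$ and Lemma \ref{l:tree}. The term $c\xx^{-4}$ in Lemma \ref{l:gain} absorbs this and the error in \eqref{e:ric0}. We are left with the lower bound $(K\e^{2v_0}-o(1))\,\Lambda^{-2}\hat g$, and $v-v_0=O(\delta)$.
\end{proof}

\section{Approximate solutions}

We begin with the positive part of the eigenfunction.

\begin{Lem}\label{l:G}
There is a smooth $G>0$ on $M$ so that $(\cL+\lambda\rho)G$ is supported in the union of $\{|z|\leq1\}$ and the sinks, $|\nabla^iG|\leq\omega^CG$ for $i\leq5$, and
\begin{equation}\label{e:G}
\exp(-C\,2^jk_j)\leq G\leq\exp(-c\,k_j)\quad\text{on }A_j\,.
\end{equation}
Moreover, $|\nabla G|\leq C(m+R_j^{-1})\,G$ at points of $\cU\cup\{s\leq\frac18\}$ with $\xx\leq C2^j$.
\end{Lem}

\begin{proof}
Let $V_0$ be the sum of $c_1R_j^{-2}\chi(4\dist(\cdot,q)/R_j)$ over all $j$ and all centers $q$ of sinks of $A_j$. For $b\geq0$, put $V=V_0-\lambda\rho-b\,\chi(z)$.

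Take $x\in A_j$ and $B=B_{c_2/k_j}(x)$, with $c_2\leq1$. The operator $\cL$ is uniformly elliptic in divergence form. By \cite{LSW}, its Dirichlet Green's function on $B$ is at most $C\dist^{2-d}$, and it is at least $c\dist^{2-d}$ on $\frac12B$. By \eqref{e:cap}, the Green's potential of $V_0$ is at most $Cc_1$ on $B$, and at least $c\,c_1c_2^2$ at $x$. That of $\lambda\rho$ is $o(1)$ by \eqref{e:pot}. Fix $c_1$ small.

Suppose that $b=0$ or that $B$ misses $\{|z|<1\}$. A Neumann series gives a solution of $\cL\phi=V\phi$ on $B$ with boundary value one, $\frac12\leq\phi\leq\frac32$, and $\phi(x)\leq1-c$. If $G>0$ and $\cL G\geq VG$, then $\dv(\phi^2\nabla(G/\phi))\geq0$, so
\begin{equation}\label{e:decay}
G(x)\leq(1-c)\max_{\partial B}G\,.
\end{equation}

Applying \eqref{e:decay} at the maximum of a ground state shows that $-\cL+V$ has positive lowest eigenvalue when $b=0$. The test function $\chi(2z)$ shows that this eigenvalue is negative for $b=Ck_0^2$. Choose $b$ in between so that it is zero, and let $G$ be the ground state with maximum $\e^{-k_0}$.

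By \eqref{e:decay}, the maximum is attained in $|z|\leq2$. If $j\geq3$, then \eqref{e:decay} can be iterated $ck_j$ times starting in $A_j$. This gives the upper bound in \eqref{e:G}; for $j\leq2$ it follows from the normalization. For small $c_2$, the function $\phi$ exists with the same two-sided bound on every ball $B$, since $b\leq Ck_0^2$. Moser's Harnack inequality for $G/\phi$ then gives $\sup G\leq C\inf G$ on $\frac12B$. A chain of $C2^jk_j$ such balls gives the lower bound.

The derivative bounds follow from \eqref{e:grad}. For the last one, use $t=c\min\{r,R_j\}$ and $r^{-1}\leq m$.
\end{proof}

Next we place wave packets under the envelope.

\begin{Lem}\label{l:packet}
Given $A>0$, the following holds for large $\omega$. For each $x\in\cU$, there are smooth complex functions $u_{x,0},\dots,u_{x,d-1}$ supported in $B_{cr(x)}(x)$ so that:
\begin{enumerate}
\item[(a)] $|\nabla^iu_{x,l}|\leq\omega^C\e^\Psi$ for $i\leq4$, and $|\nabla^i(\cL+\lambda\rho)u_{x,l}|\leq\omega^{-A}\e^\Psi$ for $i\leq3$.
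\item[(b)] $|\nabla u_{x,l}|\leq C_A\,m\,|u_{x,0}|+\omega^{-A}\e^\Psi$.
\item[(c)] $u_{x,0}(x)=\e^{\Psi(x)}$. The map sending $\xi\in\mathbf C^d$ to the value and gradient of $\re\sum_l\xi_lu_{x,l}$ at $x$ has a right inverse of norm at most $\omega^C\e^{-\Psi(x)}$.
\end{enumerate}
The exponent $C$ does not depend on $A$.
\end{Lem}

\begin{proof}
Evaluate $m,r,\ell,\kappa$ at $x$. Let $rY$ be $\hat g$-normal coordinates at $x$ and set $h=1/(mr)$. By \eqref{e:m} and \eqref{e:scales},
\[
h\leq C\,\omega^{-1}\delta^{-8}\ell^{\frac3{16}}\leq\min\{\kappa^4,\omega^{-\frac12}\}\,.
\]
By \eqref{e:pot}, the function $E=\lambda\rho/m^2$ and each of its $Y$-derivatives is $O(\omega^{-\sigma}\ell^{5/2})=o(\kappa)$. Let $\cL'=r^2\cL$, and let $\langle\cdot,\cdot\rangle$ be the rescaled metric, extended bilinearly. Then $r^2\,\e^{-\Phi/h}(\cL+\lambda\rho)(a\,\e^{\Phi/h})$ equals
\begin{equation}\label{e:wkb}
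h^{-2}\left(\langle\nabla\Phi,\nabla\Phi\rangle+E\right)a+h^{-1}\left(2\langle\nabla\Phi,\nabla a\rangle+a\,\cL'\Phi\right)+\cL'a\,.
\end{equation}

We first choose the two-jet of $\Phi$. With $\psi$ from Lemma \ref{l:convex}, write
\[
h\,(\psi-\psi(x))=b\,e\cdot Y+\tfrac12Q(Y,Y)+O(|Y|^3)\,,
\]
where $b=1+o(1)$, $Q$ is bounded, and $e,e'$ is an orthonormal basis of $\Pi$. Set $Q_1=Q-\frac12(\tr_\Pi Q)\,I$. Then $\tr_\Pi Q_1=0$, and $Q_1\leq Q-c\kappa I$ by \eqref{e:trace}. The vanishing of this trace is exactly what allows a bounded real symmetric $Q_2$ with $Q_2e'=Q_1e$ and $Q_2e=-Q_1e'$. Thus $(Q_1+iQ_2)(e+ie')=0$. Put
\[
\Phi(0)=0\,,\qquad\nabla\Phi(0)=\zeta=b\,e+i\sqrt{b^2+E(0)}\;e'\,.
\]
Changing $Q_1+iQ_2$ by $o(\kappa)$ gives a complex symmetric matrix $\nabla^2\Phi(0)$ with $2\nabla^2\Phi(0)\,\zeta=-\nabla E(0)$. The first bracket in \eqref{e:wkb} is now $O(|Y|^2)$.

The operator $\zeta\cdot\nabla$ maps homogeneous polynomials of each positive degree onto those of one degree less, with a bounded right inverse. So, for any fixed $D$, we can choose higher Taylor coefficients one degree at a time to get a polynomial $\Phi$ for which the first bracket is $O(|Y|^D)$. In the same way we solve
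\[
2\langle\nabla\Phi,\nabla a^{(k)}\rangle+a^{(k)}\cL'\Phi=-\cL'a^{(k-1)}+O(|Y|^D)\,,\qquad0\leq k\leq D\,,
\]
with $a^{(-1)}=0$ and with $a^{(k)}(0)=0$ for $k\geq1$. Set $a=\sum_kh^ka^{(k)}$. For $l=0$, start with $a^{(0)}(0)=1$. For $l\geq1$, start with $a^{(0)}(0)=0$ and let $\nabla a^{(0)}(0)$ run through an orthonormal basis of the complex hyperplane $\{\xi:\zeta\cdot\xi=0\}$. All coefficients are bounded in terms of $D$. Define
\[
u_{x,l}=\e^{\Psi(x)}\,\chi(h^{-\frac13}Y)\,a\,\e^{\Phi/h}\,.
\]

On the support, $|Y|\leq h^{1/3}=o(\kappa)$. The cubic terms are therefore absorbed, and
\[
\Psi(x)+\re\Phi/h\leq\Psi-c\,\kappa\,|Y|^2/h\,.
\]
Where the cutoff differs from one, this gains a factor $\exp(-c\,h^{-1/12})$. Elsewhere \eqref{e:wkb} is $O(h^{\frac D3-2})$. Each derivative costs at most $C_D\,m$, so (a) holds for large $D$. Part (b) follows since $a=1+o(1)$ when $l=0$.

Finally, $\re\zeta$ and $\mathrm{Im}\,\zeta$ are orthogonal and of length $1+o(1)$. So every real vector is the real part of a vector of comparable length in the hyperplane above. For $l\geq1$, we have $u_{x,l}(x)=0$ and $\nabla u_{x,l}(x)=r^{-1}\e^{\Psi(x)}(\nabla a^{(0)}(0)+O(h))$. This gives (c).
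\end{proof}

\section{Estimates for the nodal set}

In this section, exponents denoted by $C$ or $C_3$ do not depend on $A$. Choose a net in $\cU$ of mesh $\omega^{-C}$ with at most $\omega^{C'}$ points. By (a) and \eqref{e:Psi}, we can take it so fine that every point of $\cU$ has a net point $x$ whose packets satisfy the bounds in (c) there, up to a factor of two. With independent standard Gaussian coefficients, real for $\xi_G$ and complex otherwise, set
\begin{equation}
u=\xi_G\,G+\re(\xi_\gamma\,u_\gamma)+\re\sum_{x,l}\xi_{x,l}\,u_{x,l}\,,\qquad\cE=G+|u_\gamma|+\e^\Psi\,.
\end{equation}

\begin{Lem}\label{l:random}
There is a choice of coefficients so that $u(p)\neq0$,
\begin{equation}\label{e:nondeg}
|u|+|\nabla u|\geq\omega^{-C}\cE\,,\qquad\sum_{i\leq4}|\nabla^iu|\leq\omega^C\cE\,,
\end{equation}
\begin{equation}\label{e:err}
\sum_{i\leq3}|\nabla^i(\cL+\lambda\rho)u|\leq\omega^{C-A}\,\cE
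\end{equation}
on $M$, and $\cH^{d-1}(\{u=0\})\leq\omega^{41d}$ in the metric $g_0$.
\end{Lem}

\begin{proof}
With probability tending to one, all coefficients are at most $\omega$ in absolute value and $|\xi_G|,|\xi_\gamma|\geq1/\omega$. On this event, the sum of the packets and its first four derivatives are bounded by $\omega^{C_3}\e^\Psi$ for some $C_3$.

The function $u_\gamma$ fails to be a solution only for $\frac18\leq s\leq\frac14$, where $w\leq C\e^{-\omega/16}$ and $\Psi\geq-\omega/80$. The function $G$ fails only on the sinks and on $|z|\leq1$, where $G\leq\e^{-\omega}\e^\Psi$ by \eqref{e:G} and Lemma \ref{l:tree}. Together with (a), this gives \eqref{e:err} and the upper bound in \eqref{e:nondeg}.

For the lower bound, let
\[
\Omega'=\{G+|u_\gamma|\leq\omega^{C_3+3}\,\e^\Psi\}\,.
\]
This set lies in $\cU$. Indeed, $s\leq s_0$ is excluded since there $w\geq\e^{-\omega/200}$ and $\Psi\leq-\omega/100$, while $\ell\leq k_J^{-8}$ is excluded by \eqref{e:Psi} and \eqref{e:G}.

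Outside $\Omega'$, one term dominates. If $s\leq\frac18$, then $G\leq\e^{-\omega}w$, and the value and $\theta$-derivative of $\re(\xi_\gamma u_\gamma)$ give the lower bound. If $s>\frac18$, then $|u_\gamma|\leq\e^\Psi$, and so $|u|\geq G/(2\omega)$. In particular, the nodal set lies in
\[
O=\Omega'\cup\{s\leq\tfrac18\}\,.
\]

At a point of $\Omega'$, (c) bounds the covariance of the Gaussian vector $(u,\nabla u)\in\RR^{d+1}$ from below. Hence $|u|+|\nabla u|\leq2t\,\e^\Psi$ has probability at most $\omega^Ct^{d+1}$. Apply this at each point of a net in $\Omega'$ of mesh $t\,\omega^{-C}$. There are at most $\omega^{C'}t^{-d}$ points, so the total probability tends to zero when $t$ is a sufficiently negative fixed power of $\omega$. The derivative bounds then give $|u|+|\nabla u|\geq t\,\e^\Psi$ on all of $\Omega'$. This proves \eqref{e:nondeg}.

It remains to estimate the area. Conditioning on $u=0$ does not increase variances, so the Kac-Rice formula, \cite[Chapter 6]{AW}, gives for the regular part of the nodal set
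\begin{equation}\label{e:KR}
\EE\,\cH^{d-1}(O\cap\{u=0\})\leq C\int_O\left(\frac{\EE|\nabla u|^2}{\EE\,u^2}\right)^{\frac12}\leq C_A\int_O\left(m+\frac{|\nabla G|}{G}\right).
\end{equation}
The second inequality uses (b), Lemma \ref{l:ring}, and the bound $\EE\,u^2\geq c\,\e^{2\Psi}$ on $O$, with $A$ large.

Let $B\in\cB_j$. On $O\cap B$, \eqref{e:Psi} and \eqref{e:G} give $\omega\,\ell^{-1/4}\leq C2^jk_j$. Write this as $\ell\geq\ell_*$. We also have $\ell\geq\dist(\cdot,\partial B)$ on $B$. Therefore
\[
\int_{O\cap B}m\leq C\,\omega\rad(B)^{d-1}\int_0^\infty\max\{t,\ell_*\}^{-\frac54}\,dt\leq C\,2^jk_j\rad(B)^{d-1}\,.
\]
By Lemma \ref{l:G} and \eqref{e:balls}, the families $\cB_j$ together contribute to the last integral in \eqref{e:KR} at most
\[
C\sum_j2^{j(d+1)}\,k_j^{-\frac12}\log k_j=o(1)\,.
\]
The same argument bounds the contribution of $\{|z|<3\}$ by $C(k_0+R_0^{-1})\leq C\omega^{40d}$. Markov's inequality gives the area bound with probability tending to one. Finally, $u(p)\neq0$ almost surely.
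\end{proof}

We can now turn $u$ into an exact eigenfunction.

\begin{proof}
(of Proposition \ref{p:one}). Take $u$ from Lemma \ref{l:random}. Working in $(\hat g,f)$, set
\[
q=-\frac{(\cL+\lambda\rho)u}{u^2+|\nabla u|^2}\,,\qquad b_1=q\,u\,,\qquad\lambda\rho\,b_2=q\,u-\dv(q\nabla u)\,.
\]
Then $\d\!\mathrm{}\dv(b_1\nabla u)+\lambda\rho\,b_2u=q\,(u^2+|\nabla u|^2)$, and so
\[
\dv\left((1+b_1)\nabla u\right)+\lambda\rho\,(1+b_2)\,u=0\,.
\]
Thus $u$ is an eigenfunction with eigenvalue $\lambda$ after the time change by $v$ and the correction by $b_1,b_2$.

By \eqref{e:nondeg} and \eqref{e:err}, the $C^2$ norms of $b_1$ and $b_2$ are at most $\omega^{C-A}$. The metric and weight being corrected have $C^2$ norms at most $\omega^C$. For large $A$, the correction therefore changes $\Ric_N$ by $o(\Lambda^{-2})$. Divide the metric by $\Lambda^2$ and call the result $(g_\omega,f_\omega)$. Lemma \ref{l:curv} gives $\Ric_N\geq K-o(1)>N-1$.

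Zero is a regular value of $u$ by \eqref{e:nondeg}. By Lemma \ref{l:ring}, the eigenvalue $\lambda_\omega=\Lambda^2\lambda$ is comparable to $\Lambda^{2-2\alpha\beta}\omega^{2+2\beta}$. The time change multiplies $\Area$ by $\e^v\leq C\Lambda^{\alpha\beta}$, so
\[
\Area(\{u=0\})\leq C\,\Lambda^{1-d+\alpha\beta}\,\omega^{41d}\,.
\]
The displayed powers of $\omega$ do not depend on $P$. Since $\Lambda=\omega^P$, \eqref{e:ab} gives (1) once $P$ is fixed large enough.

For (2) and (3), return to the original scale. The changes made in passing to $(\hat g,f)$, and the final correction, have size $O(\delta)$ and Lipschitz constant at most $\omega^C$. By interpolation, they tend to zero in some H\"older norm. A time change does not affect $\rho_\omega\,g_\omega^{-1}$, so this tensor converges as claimed. The function $v\geq0$ tends to zero locally uniformly away from $p$, and \eqref{e:v0} gives $\e^v\leq C\dist_g(\cdot,p)^{-\alpha\beta}$. As $\alpha\beta<\frac1{50}$, small balls around $p$ have uniformly small $g_\omega$-diameter, and $\rho_\omega\to1$ in $L^{2d}$ by dominated convergence. This proves (2) and (3).
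\end{proof}

\end{document}
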